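\documentclass[reqno,11pt]{amsart}

\usepackage[letterpaper,hmargin=1in,vmargin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\on}{on}

\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thm}{Theorem}
\numberwithin{equation}{section}
\numberwithin{prop}{section}

\title[The coda determines the wavespeed]{The coda determines the wavespeed:
uniqueness and iterative reconstruction from arbitrarily late data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a bounded measurable wavespeed in $\R^3$ is determined by its
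codas, that is, by the waves which remain on a small exterior open set after an
arbitrarily late time. The sources need not be known. We assume that the convex
hull of the inhomogeneity is known and that the contrast does not change sign at
its boundary. For known sources we also show that Landweber iteration locally
recovers piecewise constant wavespeeds from time windows which open arbitrarily
late. The proofs rest on a Titchmarsh theorem for the scattering operator.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about recovering the wavespeed $c$ in
\begin{equation}\label{e:wave}
c^{-2}\partial_t^2u-\Delta u=F \ \text{ on } \R\times\R^3,
\qquad u=0 \ \text{ for } t\ll0,
\end{equation}
when an arbitrarily long initial part of every record has been discarded. What
remains of a record is called its coda. We take $c$ bounded and measurable, and
equal to $1$ outside a compact set.

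By Huygens' principle, a late enough coda contains no direct wave and no singly
scattered wave. More generally, it contains none of the first $n$ terms of the
Born series, where $n$ is as large as we like. In particular, the linearization
of the data at $c\equiv1$ is zero. The usual routes to uniqueness are closed as
well. The boundary control method \cite{Be} needs the beginning of the record.
Complex geometrical optics \cite{SyUh} and low frequency expansions \cite{La}
need its Fourier transform, and hence all of it.

We show that the codas nevertheless determine $c$, under a sign condition at the
outer edge of the inhomogeneity. One does not even need to know which source
produced which coda. No regularity, smallness or nontrapping assumption is made.
We know of no earlier uniqueness theorem of this kind for penetrable media in
$\R^3$, even for smooth wavespeeds and known sources.

\subsection*{Time windows}

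Datchev and de Hoop \cite{DdH}, building on \cite{dHQS}, proved local
exponential convergence of Landweber iteration for piecewise constant
wavespeeds, and they point out the practical value of restricting the data to a
time window. Their sources are bandlimited and so never switch off. The waves
are then analytic in time, and any window contains the whole record. For sources
of finite duration this argument is not available. We obtain the corresponding
convergence theorem for such sources, with a window that opens arbitrarily long
after they have stopped.

\subsection*{Coda waves and unknown sources}

In seismology the coda has been treated mainly by statistical methods since the
work of Aki and Chouet \cite{AkCh}. Correlations of codas approximate the
Green's function when the field is diffuse \cite{LoWe,CaPa}, and rigorous
results are known for white noise sources \cite{HLOS}. Deterministic results
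with an unknown source, such as \cite{LiUh,KnMo,Mo}, use a single record in its
entirety and impose structural conditions on the unknowns. We use many records,
but only their tails. One consequence of our proof is the exact formula
\eqref{e:recon}: after the codas have been orthonormalized, the sum of their
correlations gives the scattering matrix, with no diffuseness hypothesis.

\subsection*{Resonances}

In a closed cavity, the eigenvalues and the boundary data of the eigenfunctions
determine a potential \cite{NSU}. In an open system their place is taken by
resonances and resonant states, which govern the coda \cite{LaPh,DyZw}. On the
half-line the resonances and eigenvalues determine a compactly supported
potential; see \cite{Ko}. The closest result to ours in higher dimensions is
that of Zworski \cite{Zw}, who showed that the singular part of the scattering
matrix determines an impenetrable obstacle. Our Theorem is a time domain
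counterpart for penetrable media.

\subsection*{A Titchmarsh theorem}

The main step, Proposition \ref{p:onset}, says that no wave can enter the medium
silently. Whatever the shape of the incoming wave, the echo starts at the moment
of first contact. For plane waves and obstacles, statements of this type go back
to Majda \cite{Ma}, and related estimates with a real Laplace parameter underlie
Ikehata's enclosure method \cite{Ik}. Here we must exclude cancellation in an
arbitrary superposition of plane waves. The result is an operator valued version
of Titchmarsh's convolution theorem, related to the problem of small solutions
of delay equations \cite{He}. Its proof uses the familiar identities which
exclude purely imaginary transmission eigenvalues \cite{CCH}. We combine it with
the translation representation of Lax and Phillips \cite{LaPh}.

\subsection*{Main result}

A \emph{wavespeed} is a real function $c\in L^\infty(\R^3)$ which has a positive
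lower bound and equals $1$ outside a compact set. We write $U_cF$ for the
solution of \eqref{e:wave}. Let $K$ be the convex hull of the essential support
of $c-1$. We assume that the true wavespeed $c$ is not identically $1$ and that
\begin{equation}\label{e:sign}
\text{each point of $\partial K$ has a neighborhood on which $c\le1$ a.e.\ or
$c\ge1$ a.e.}
\end{equation}
Nothing is required away from $\partial K$, and the contrast may vanish to
infinite order at $\partial K$. Every bounded measurable medium satisfies
\eqref{e:sign} once it is enclosed in a shell of constant speed different
from~$1$.

Let $r_0$ be the radius of a largest ball in $K$. Fix $\delta$ with
\begin{equation}\label{e:delta}
0\le\delta<r_0/\|c\|_{L^\infty},
\qquad\text{and put}\qquad \Omega=\{x:\dist(x,K)\le\delta\}.
\end{equation}
Sources and receivers are placed in nonempty bounded open sets
$\cO_s,\cO_r\subset\R^3\setminus\Omega$, which may be arbitrarily small. The
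space of sources is $\cF=C_c^\infty((-1,0)\times\cO_s)$.

For the iteration, let $D_1,\dots,D_N$ be disjoint nonempty open subsets of $K$.
Given $b\in(0,\infty)^N$, let $c_b$ equal $b_j$ on $D_j$ and $1$ elsewhere. Let
$F_1,F_2,\dots$ span a dense subspace of $\cF$, and define
\[
\Phi(b)=\big(U_{c_b}F_i|_{(T,T')\times\cO_r}\big)_{i=1}^M
\in L^2((T,T')\times\cO_r)^M .
\]
If $b^\dagger$ is the true parameter, the Landweber iterates are
\begin{equation}\label{e:land}
b^{n+1}=b^n-\mu\,D\Phi(b^n)^*\big(\Phi(b^n)-\Phi(b^\dagger)\big).
\end{equation}

\begin{thm}
Let $c$ be as above, and let $\tilde c$ be any wavespeed which equals $1$
outside $\Omega$.
\begin{enumerate}
\item \emph{(Unknown sources.)} Let $\delta=0$. Suppose that for every $F\in\cF$
there are $\tilde F\in C_c^\infty(\R\times\R^3)$ and $T\in\R$ such that
$U_cF=U_{\tilde c}\tilde F$ on $(T,\infty)\times\cO_r$. Then $\tilde c=c$.

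\item \emph{(Known sources.)} Suppose that for some $T\ge0$ we have
$U_cF=U_{\tilde c}F$ on $(T,\infty)\times\cO_r$ for all $F\in\cF$. Then
$\tilde c=c$.

\item If $c$ and $\tilde c$ are smooth and nontrapping, then in (2) the interval
$(T,\infty)$ can be replaced by $(T,T+T_0)$, where $T_0$ does not depend on $T$.

\item Let $\delta=0$ and $c=c_{b^\dagger}$. For every $T\ge0$ there are finite
$T'$ and $M$ with the following property. If $\mu>0$ is small enough, there is
$\gamma<1$ such that
$|b^n-b^\dagger|\le\gamma^n|b^0-b^\dagger|$ for all $b^0$ near $b^\dagger$.
\end{enumerate}
\end{thm}

The sign condition is imposed only on $c$, and not on $\tilde c$. Part (3) uses
only uniform local energy decay, and $T_0$ is explicit in terms of the decay
rate; see Lemma \ref{l:window}. We do not know whether \eqref{e:sign} or the
restriction on the support of $\tilde c-1$ can be removed.

\subsection*{Outline of the paper}

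In \S\ref{s:model} we pass from the local data to the scattering operator and
collect its standard properties. In \S\ref{s:onset} we prove the Titchmarsh
theorem. In \S\ref{s:coda} we deduce a density theorem for late codas. In
\S\ref{s:land} we prove that the linearized data are injective and treat the
iteration. In \S\ref{s:proof} we finish the proof of the Theorem and give the
reconstruction formula.

\section{Modelling late data: Green's function versus scattering operator}
\label{s:model}

In this section $K$, $\delta$ and $\Omega$ are fixed, and $c$ denotes any
wavespeed which equals $1$ outside $\Omega$. Objects attached to $\tilde c$
carry a tilde. Put $\rho=c^{-2}$, $m=\rho-1$, $\Box=\partial_t^2-\Delta$, and
\[
h(\theta)=\max_{x\in K}x\cdot\theta,\qquad
\ell(x,\theta)=h(\theta)-x\cdot\theta,\qquad\theta\in\Sp .
\]
The same $h$ is used for all wavespeeds. We have
\begin{equation}\label{e:ell}
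\ell(x,\theta)\ge\dist(x,\partial K)\ \text{ for }x\in K,\qquad
\ell(x,\theta)\ge-\delta\ \text{ for }x\in\Omega .
\end{equation}
Let $\cH$ be the real Hilbert space $L^2(\R\times\Sp)$. We write $Rg(t)=g(-t)$
for time reversal and $\hat g(\tau)=\int e^{-\tau t}g(t)\,dt$ for the Laplace
transform. The \emph{onset} of $g$ is
\[
\on(g)=\inf\{t:(t,\theta)\in\supp g\text{ for some }\theta\}.
\]

If $F\in C^\infty(\R;L^2)$ vanishes for $t\ll0$, then
$U_cF\in C^\infty(\R;H^2)$, and its support spreads with speed at most
$\|c\|_{L^\infty}$. The resolvent $G(\tau)=(\tau^2\rho-\Delta)^{-1}$ satisfies
\begin{equation}\label{e:res}
\|G(\tau)\|_{L^2\to L^2}\le \frac{C}{|\tau|\re\tau},\qquad\re\tau>0 .
\end{equation}
As a map $L^2_{\rm comp}\to H^2_{\rm loc}$ it continues holomorphically across
the imaginary axis \cite[Lemma 4.1 and its proof]{DdH}.

We use the following form of the Holmgren--John theorem \cite[\S8.6]{Ho} on the
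connected set $X=\R^3\setminus\Omega$.
\begin{itemize}
\item[(H)] Let $\cO\subset X$ be open and nonempty, and let $X'\Subset X$. There
is $C$ such that any distribution which solves $\Box u=0$ on $(T,T')\times X$
and vanishes on $(T,T')\times\cO$ also vanishes on $(T+C,T'-C)\times X'$.
Infinite endpoints are allowed.
\end{itemize}

\subsection*{Radiation fields}

Let $\sigma\in C^\infty(\R;L^2)$ be compactly supported in $x$ and vanish for
$t\ll0$, and let $w$ be the forward solution of $\Box w=\sigma$. Its radiation
field \cite{Fr}, with time measured at $\partial K$, is
\begin{equation}\label{e:rad}
w^\infty(t,\theta)=\lim_{r\to\infty}r\,w(t+r-h(\theta),r\theta)
=\frac1{4\pi}\int\sigma(t-\ell(x,\theta),x)\,dx .
\end{equation}

\begin{lem}\label{l:rad}
Let $w$ and $\sigma$ be as above.
\begin{enumerate}
\item Suppose $\sigma$ is supported in $\R\times K$. Then
$\on(w^\infty)\ge t_1$ if and only if $w=0$ outside $K$ for $t<t_1$.
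\item Suppose $\sigma=0$ on $(T,T')\times X$ and $w=0$ on $(T,T')\times\cO_r$.
Then $w^\infty=0$ for $T+C<t<T'-C$, where $C$ depends only on $\Omega$, $\cO_r$
and a ball containing the spatial support of $\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose $w=0$ outside $K$ for $t<t_1$. Let $\zeta(t)$ be smooth, equal to
$0$ for $t<t_1-2\varepsilon$ and to $1$ for $t>t_1-\varepsilon$. Then
$\zeta w=w$ outside $K$, and $\Box(\zeta w)$ is supported in
$[t_1-2\varepsilon,\infty)\times K$. By \eqref{e:ell} and \eqref{e:rad},
$\on(w^\infty)\ge t_1-2\varepsilon$.

Conversely, suppose $\on(w^\infty)\ge t_1$. Since $K$ is the intersection of the
closed balls which contain it, it is enough to show that $w=0$ outside each such
ball for $t<t_1$. The function $\ell$ does not depend on the choice of origin,
so we may assume that the ball is $\{|x|\le r_1\}$. Then
$a(t,\theta)=w^\infty(t+h(\theta),\theta)$ vanishes for $t<t_1-r_1$. Let $w_Y$
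and $a_Y$ be the coefficients of a spherical harmonic $Y$ of degree $n$. For
$r>r_1$ we have the outgoing multipole formula
\[
w_Y(t,r)=\sum_{j=0}^n\frac{(n+j)!}{2^j\,j!\,(n-j)!}\,r^{-j-1}
(\partial_t^{-j}a_Y)(t-r),
\]
where $\partial_t^{-1}$ is integration from $-\infty$. This vanishes for
$t<t_1$.

(2) Let $\chi\in C_c^\infty(\R^3)$ equal $1$ near $\Omega$ and near the given
ball. Then $(1-\chi)w$ has the same radiation field as $w$. By (H), its source
$-[\Box,\chi]w$ vanishes for $T+C<t<T'-C$. Now use \eqref{e:rad} and increase
$C$.
\end{proof}

\subsection*{The scattering operator}

Let $g\in H^\infty(\R;L^2(\Sp))$ have $\on(g)>-\infty$. Define a free wave and
the wave it scatters by
\begin{equation}\label{e:vw}
v(t,x)=\int_{\Sp}g(t-\ell(x,\theta),\theta)\,d\theta,\qquad
w=-U_c(m\,\partial_t^2v).
\end{equation}
The function $v$ is smooth, and it is bounded together with each of its
derivatives. We have $\Box w=-m\,\partial_t^2(v+w)$. The scattering operator is
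\begin{equation}\label{e:S}
Sg(t,\theta)=g\big(t-h(\theta)-h(-\theta),-\theta\big)
-\frac1{2\pi}\partial_tw^\infty(t,\theta).
\end{equation}
We call the first term the direct wave. Its delay $h(\theta)+h(-\theta)$ is a
width of $K$, so it is at least $2r_0$.

For $F\in C_c^\infty(\R\times\R^3)$ put $a_F=(U_cF)^\infty$. Fix
$\chi\in C_c^\infty(\R^3)$ equal to $1$ near $\Omega$. If
$g\in C_c^\infty(\R\times\Sp)$, then $F_g=[\Box,\chi]v$ belongs to
$C_c^\infty(\R\times X)$ and does not depend on $c$. Its time support is within
a fixed distance of that of $g$. Since $U_cF_g=w+\chi v$, we have
\begin{equation}\label{e:Fg}
w^\infty=a_{F_g}.
\end{equation}

The next lemma is standard scattering theory; see \cite{LaPh} and
\cite[Chapter 4]{DyZw}.

\begin{lem}\label{l:S}
The operator $S$ extends to an orthogonal operator on $\cH$ which commutes with
time translations, and $J=SR$ is a self-adjoint involution. Moreover:
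\begin{enumerate}
\item $\on(Sg)\ge\on(g)-2\delta$. If $c=1$ outside $K$, then $\on(Sg)\ge\on(g)$.
\item The map $F\mapsto a_F$ is continuous from $C_c^\infty(\R\times\R^3)$ to
$\cH$, and $a_F=Ja_{RF}$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\psi\in L^2(\Sp)$ put
\[
v_\psi(x)=\int e^{-\tau\ell(x,\theta)}\psi(\theta)\,d\theta,\qquad
u_\psi=v_\psi-\tau^2G(\tau)(mv_\psi).
\]
For $\re\tau>0$ we have $\widehat{Sg}(\tau)=S(\tau)\hat g(\tau)$, where
\begin{equation}\label{e:Stau}
S(\tau)\psi(\theta)=e^{-\tau h(\theta)-\tau h(-\theta)}\psi(-\theta)
+\frac{\tau^3}{8\pi^2}\int e^{-\tau\ell(x,\theta)}\,m\,u_\psi\,dx .
\end{equation}
This family is holomorphic near $\{\re\tau\ge0\}$. By \eqref{e:res}, $Sg$ is
tempered, so the same relation holds on the imaginary axis. For
$\tau\in i\R\setminus0$ and smooth $\psi$,
\begin{equation}\label{e:asym}
u_\psi(r\theta)=\frac{2\pi}{\tau r}
\Big(e^{\tau(r-h(\theta))}\psi(\theta)
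-e^{-\tau(r-h(\theta))}S(\tau)\psi(\theta)\Big)+O(r^{-2}).
\end{equation}
By Rellich's theorem, $u_\psi$ is the only solution of
$(\tau^2\rho-\Delta)u=0$ with an expansion of this form and this first term.
Green's formula gives $\|S(\tau)\psi\|=\|\psi\|$. Reading \eqref{e:asym} with
$-\tau$ in place of $\tau$ gives $S(-\tau)S(\tau)=I$. Hence $S$ is orthogonal
and $RSR=S^{-1}$, which proves the assertion about $J$.

Part (1) follows from \eqref{e:ell} and \eqref{e:rad}--\eqref{e:S}.

For (2), conservation of energy bounds $\partial_ta_F$ in $\cH$, and $\hat a_F$
is holomorphic near $\tau=0$. Together these bound $a_F$ in $\cH$, continuously
in $F$. For $\tau\in i\R\setminus 0$, the function
$G(-\tau)\hat F(\tau)-G(\tau)\hat F(\tau)$ solves the homogeneous equation, and
its leading term is
\[
r^{-1}\big(e^{\tau(r-h)}\hat a_{RF}(-\tau)-e^{-\tau(r-h)}\hat a_F(\tau)\big).
\]
Comparison with \eqref{e:asym} gives $S(\tau)\hat a_{RF}(-\tau)=\hat a_F(\tau)$.
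\end{proof}

\begin{lem}\label{l:data}
Let $0\le T<T'\le\infty$, and suppose $U_{\tilde c}F=U_cF$ on
$(T,T')\times\cO_r$ for all $F\in\cF$. Then the convolution kernel of
$\tilde S-S$ vanishes on $(T+C,T'-C)$, where $C$ depends only on $K$, $\delta$,
$\cO_s$ and $\cO_r$.
\end{lem}

\begin{proof}
We allow $C$ to increase from line to line. By Lemma \ref{l:rad}(2),
$\tilde a_F-a_F$ vanishes for $T+C<t<T'-C$ when $F\in\cF$. Fix $z\in\cH$
supported in $0\le t\le1$, and consider the distribution
$F\mapsto\langle z,\tilde a_F-a_F\rangle$ on $\R\times X$. It solves the free
wave equation, because $U_c\Box\varphi=U_{\tilde c}\Box\varphi=\varphi$ for
$\varphi\in C_c^\infty(\R\times X)$. By translation invariance it vanishes on
$(-T'+C,-T-C)\times\cO_s$. By (H), it annihilates $F_g$ whenever
$g\in C_c^\infty$ is supported in $-T'+C<t<-T-C$. The lemma follows from
\eqref{e:S} and \eqref{e:Fg}.
\end{proof}

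It is well known that the full scattering operator determines $c$. We recall the
short argument, which goes back to Lavrent'ev \cite{La} and Calder\'on
\cite{Ca}.

\begin{lem}\label{l:full}
If $\tilde S=S$, then $\tilde c=c$.
\end{lem}

\begin{proof}
Let $\psi=\tau^{-n}e^{\tau h}Y$, where $Y$ is a spherical harmonic of degree
$n$. As $\tau\to0$, the functions $v_\psi$, $u_\psi$ and $\tilde u_\psi$ tend in
$L^2_{\rm loc}$ to the same nonzero multiple of $|x|^nY(x/|x|)$. Pair
$\tau^{-3}(\tilde S(\tau)-S(\tau))\psi$ with a second function of this type and
use \eqref{e:Stau}. We obtain $\int(\tilde m-m)\,pq\,dx=0$ for all harmonic
polynomials $p$ and $q$. The same then holds for $p=e^{\zeta_1\cdot x}$ and
$q=e^{\zeta_2\cdot x}$ when $\zeta_j\cdot\zeta_j=0$. Every vector in $i\R^3$ is
a sum of two such $\zeta_j$, so the Fourier transform of $\tilde m-m$ vanishes.
\end{proof}

\section{A Titchmarsh Theorem}\label{s:onset}

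From now on $c$ is the true wavespeed. Thus $K$ is the convex hull of $\supp m$,
and \eqref{e:sign} holds.

\begin{prop}\label{p:onset}
If $g\in\cH$ and $\on(g)>-\infty$, then $\on(Sg)=\on(g)$.
\end{prop}

\begin{proof}
By Lemma \ref{l:S}(1) we need only exclude $\on(Sg)>\on(g)$. This strict
inequality survives convolution in $t$ with a sufficiently narrow mollifier.
After a translation we may therefore assume that
\[
g\in H^\infty(\R;L^2(\Sp)),\qquad\on(g)=0,\qquad\on(Sg)>0 .
\]
Let $v$ and $w$ be as in \eqref{e:vw}. The direct wave has onset at least
$2r_0$, so $\on(w^\infty)>0$. By Lemma \ref{l:rad}(1), for all small
$\varepsilon>0$,
\begin{equation}\label{e:silent}
w=0\ \text{ outside $K$ for } t<\varepsilon .
\end{equation}

We first separate the two signs. Let $\Gamma=\partial K\cap\supp m$, and let
$\Gamma_\pm$ be the set of points of $\Gamma$ near which $\pm m\ge0$ a.e. These
sets are relatively open. They cover $\Gamma$ by \eqref{e:sign}, and they are
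disjoint because $\Gamma\subset\supp m$. Hence they are compact. Choose $\eta>0$
so that the $3\eta$-neighborhoods $V_\pm$ of $\Gamma_\pm$ are disjoint and
$\pm m\ge0$ a.e.\ on $V_\pm$.

By \eqref{e:ell}, $v(t,x)=0$ when $x\in K$ and $t<\dist(x,\partial K)$. So, if
$\varepsilon$ is small, then for $t<\varepsilon$ the function $mv$ is supported
within distance $\eta$ of $\Gamma$, and it vanishes for $t<0$. By finite speed
of propagation, $w$ is then supported within distance $2\eta$ of $\Gamma$ for
$t<\varepsilon$.

Let $V$ be one of $V_\pm$. Let $\zeta(t)$ be smooth, equal to $1$ for
$t\le\varepsilon/2$, and supported in $t<\varepsilon$. Put
$W=\zeta\,\mathbf 1_Vw$. By the last paragraph and \eqref{e:silent}, $W$ belongs
to $C_c^\infty(\R;H^2)$ and is supported in $[0,\varepsilon]\times(K\cap V)$. It
satisfies
\[
(\rho\,\partial_t^2-\Delta)W=-\mathbf 1_V\,m\,\partial_t^2v+E,
\]
where $E$ is supported in $[\varepsilon/2,\infty)\times K$ and is bounded with
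values in $L^2$. Take Laplace transforms at a real point $\tau\ge1$:
\begin{equation}\label{e:lap}
(\tau^2\rho-\Delta)\hat W=-\tau^2\mathbf 1_V\,m\,\hat v+\hat E,\qquad
(\tau^2-\Delta)\hat v=0 .
\end{equation}
All these functions are real. In $L^2(K)$ we have $\hat v=O(1)$, $\hat W=O(1)$
and $\hat E=O(e^{-\varepsilon\tau/2})$. It is here that \eqref{e:silent}
matters, since $\hat v$ may be exponentially large outside $K$.

Pair the first equation of \eqref{e:lap} with $\hat v$, and then with $\hat W$.
This gives
\begin{align}
\int_Vm\,(\hat v+\hat W)\,\hat v\,dx&=O(e^{-\varepsilon\tau/2}),\label{e:id1}\\
\int\big(\tau^{-2}|\nabla\hat W|^2+\hat W^2\big)dx
+\int_Vm\,(\hat v+\hat W)\,\hat W\,dx&=O(e^{-\varepsilon\tau/2}).\label{e:id2}
\end{align}
If $m\ge0$ on $V$, add the two identities to get
\[
\int\big(\tau^{-2}|\nabla\hat W|^2+\hat W^2\big)dx
+\int_Vm\,(\hat v+\hat W)^2dx=O(e^{-\varepsilon\tau/2}).
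\]
If $m\le0$ on $V$, subtract \eqref{e:id1} from \eqref{e:id2} to get
\[
\int\big(\tau^{-2}|\nabla\hat W|^2+\rho\,\hat W^2\big)dx
+\int_V|m|\,\hat v^2dx=O(e^{-\varepsilon\tau/2}).
\]
In both cases
\[
\big\||m|^{1/2}\hat v(\tau)\big\|_{L^2(V)}=O(e^{-\varepsilon\tau/4}),
\qquad\tau\to+\infty .
\]

The $L^2(V)$-valued function $e^{\varepsilon\tau/4}|m|^{1/2}\hat v(\tau)$ is
holomorphic and of exponential type in $\re\tau\ge1$. It is bounded on the line
$\re\tau=1$ and on the ray $[1,\infty)$. By the Phragm\'en--Lindel\"of principle
in the two quadrants, it is bounded in the half-plane. Hence $mv=0$ on $V$ for
$t<\varepsilon/4$. This holds for both choices of $V$, and $mv$ vanishes outside
$V_+\cup V_-$ for these $t$. We conclude that
\[
v(t,x)=0\quad\text{for $t<\varepsilon/4$ and a.e.\ $x$ with } m(x)\ne0 .
\]

A smooth function which vanishes a.e.\ on a measurable set vanishes to infinite
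order at each density point of that set. So, if $x$ is a density point of
$\{m\ne0\}$, then for every multi-index $\alpha$ and every $t<\varepsilon/4$,
\[
0=\partial_x^\alpha v(t,x)
=\partial_t^{|\alpha|}\int_{\Sp}\theta^\alpha
g(t-\ell(x,\theta),\theta)\,d\theta .
\]
The integral vanishes for $t<0$, and therefore for $t<\varepsilon/4$.
Polynomials are dense in $L^2(\Sp)$, so $g$ vanishes on the open set
$\{(t,\theta):t<\varepsilon/4-\ell(x,\theta)\}$. The density points are dense in
$\supp m$, and for each $\theta$ the minimum of $\ell(\cdot,\theta)$ over
$\supp m$ is $0$. Thus $\on(g)\ge\varepsilon/4$, which is a contradiction.
\end{proof}

\section{Coda Operator}\label{s:coda}

Let $\cH_+$ and $\cH_-$ be the subspaces of $\cH$ of functions supported in
$t\ge-\delta$ and $t\le-\delta$, and let $P$ be the projection onto $\cH_+$.
Define the \emph{coda operator}
\[
A=PJ\colon\cH_+\to\cH_+ .
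\]
This is the Hankel operator of $S$. If $\phi$ is supported at late times, then
$R\phi$ is a wave which arrived long ago, and $A\phi$ is what is left of its
echo. The operator $\tilde A$ is defined in the same way, and the next lemma
applies to it as well.

\begin{lem}\label{l:A}
We have $J\cH_-\subset\cH_+$. The space $\cK=\cH_+\ominus J\cH_-$ is invariant
under $J$. The operator $A$ equals $J$ on $\cK$ and $0$ on $J\cH_-$. In
particular $A=A^*=A^3$, and $A^2$ is the projection onto $\cK$. If
$F\in C_c^\infty(\R\times\R^3)$ is supported at sufficiently negative times,
depending on its spatial support, then $Pa_F\in\cK$.
\end{lem}

\begin{proof}
The first claim follows from Lemma \ref{l:S}(1). Thus
$\cH=\cH_-\oplus J\cH_-\oplus\cK$. The orthogonal involution $J$ exchanges the
first two summands, so it preserves the third. For the last claim, note that
$a_{RF}\in\cH_+$, so that $Pa_F=Aa_{RF}$ by Lemma \ref{l:S}(2).
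\end{proof}

The Titchmarsh theorem implies that no part of $\cK$ is lost by waiting, if
$\delta=0$. If $\delta>0$, a weaker statement survives.

\begin{prop}\label{p:dense}
Let $T\ge0$.
\begin{enumerate}
\item Every $y\in\cK$ with $\on(Jy)\ge\delta$ lies in the closure of
$\{A\phi:\on(\phi)\ge T\}$. If $\delta=0$, this closure is all of $\cK$.
\item Let $\delta=0$, and let $\cO\subset X$ be open, bounded and nonempty. The
closure of
\[
\{Pa_F:F\in C_c^\infty((-\infty,-T)\times\cO)\}
\]
contains $\cK$, and equals $\cK$ if $T$ is large.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $z\in\cH_+$ be orthogonal to all such $A\phi$. Then $Az$ vanishes for
$t>T$, so $g=RAz$ has $\on(g)>-\infty$. Since $Az\in\cK$, we have
$Sg=JAz\in\cH_+$. Proposition \ref{p:onset} gives $\on(g)\ge-\delta$. In other
words, $Az$ is supported in $t\le\delta$. Hence
\[
\langle z,y\rangle=\langle z,A^2y\rangle=\langle Az,Jy\rangle=0 .
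\]
If $\delta=0$, then every $y\in\cK$ has $\on(Jy)\ge0$.

(2) Let $z\in\cH_+$ be orthogonal to all such $Pa_F$. The distribution
$F\mapsto\langle z,a_F\rangle$ solves the free wave equation on $\R\times X$ and
vanishes on $(-\infty,-T)\times\cO$. By (H) there is $C$ such that it
annihilates $F_g$ for all $g\in C_c^\infty$ supported in $t<-T-C$. If $C$ is
large, the direct wave of such a $g$ lies in $\cH_-$. By \eqref{e:S} and
\eqref{e:Fg}, $z$ is orthogonal to $A\phi$ whenever $\on(\phi)\ge T+C$. By (1),
$z\perp\cK$. The reverse inclusion for large $T$ is in Lemma \ref{l:A}.
\end{proof}

The next lemma supplies elements to which Proposition \ref{p:dense}(1) applies
when $\delta>0$. They are radiated by sources which lie deep inside $K$ and are
even in time.

\begin{lem}\label{l:deep}
Let $0\le d<r_0/\|c\|_{L^\infty}$, and put
$\mathcal Y_d=\{y\in\cH:Jy=y,\ \on(y)>d\}$. The time translates of the elements
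of $\mathcal Y_d$ span a dense subspace of $\cH$.
\end{lem}

\begin{proof}
Choose a ball $B\subset K$ and $\eta>0$ with
$\dist(B,\partial K)>(d+\eta)\|c\|_{L^\infty}$. Fix a nonzero even function
$\varphi\in C_c^\infty(-\eta,\eta)$, and let $F=\varphi(t)f(x)$ with
$f\in C_c^\infty(B)$. Then $Ja_F=a_F$ by Lemma \ref{l:S}(2). Finite speed of
propagation and Lemma \ref{l:rad}(1) give $\on(a_F)>d$. Thus
$a_F\in\mathcal Y_d$.

Since $G(\tau)$ has a symmetric kernel, \eqref{e:rad} gives
\[
4\pi\int_{\Sp}\hat a_F(\tau)\,\psi\,d\theta=\hat\varphi(\tau)\int f\,u_\psi\,dx .
\]
Suppose $z\in\cH$ is orthogonal to all translates of these $a_F$, and let $f$
run through a countable set which is dense in $L^2(B)$. For almost every
$\tau\in i\R$, the function $u_\psi$ with $\psi=\overline{\hat z(\tau)}$ then
vanishes on $B$. Unique continuation for $-\Delta$ plus a bounded potential
gives $u_\psi\equiv0$. The Lippmann--Schwinger equation gives $v_\psi\equiv0$,
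and so $\psi=0$. Hence $z=0$.
\end{proof}

Finally we treat finite windows. For the rest of this section we shift time by
$\delta$, so that $\cH_+=L^2((0,\infty)\times\Sp)$. We say that $t_1$ is an
\emph{escape time} for $c$ if $\|\mathbf 1_{t>t_1}A\|\le1/2$. This norm is at
most the norm of the Lax--Phillips semigroup at time $t_1-C$. It tends to zero
as $t_1\to\infty$ when the local energy decays uniformly \cite[Chapter V]{LaPh},
and this is the case for smooth nontrapping wavespeeds \cite{Va}.

\begin{lem}\label{l:window}
Let $t_1$ be an escape time for both $c$ and $\tilde c$. Write the kernel of
$\tilde A-A$ as $k(t+t')$. If $k$ vanishes on an interval
$(\alpha,\beta)\subset(0,\infty)$ with $\beta-\alpha\ge3t_1$, then it vanishes
on $(\alpha,\infty)$.
\end{lem}

\begin{proof}
If $z\in\cK$, then $z=A(Az)$ and $\|Az\|=\|z\|$. Therefore
\begin{equation}\label{e:obs}
\|\mathbf 1_{t<t_1}z\|\ge\tfrac12\|z\| .
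\end{equation}
The same holds on $\tilde\cK$. This space is invariant under left shifts,
because it is the range of a Hankel operator. So an element of $\tilde\cK$ which
vanishes on $(\alpha,\alpha+t_1)$ vanishes on $(\alpha,\infty)$. Also, by
\eqref{e:obs} the adjoint of $A\colon L^2((0,t_1)\times\Sp)\to\cK$ is bounded
below, so this map is onto.

Let $\phi_2$ be supported in $t_1\le t\le2t_1$. Choose $\phi_1$ supported in
$0\le t\le t_1$ with $A\phi_1=A\phi_2$. Then
\[
\tilde A(\phi_2-\phi_1)=(\tilde A-A)(\phi_2-\phi_1)
\]
lies in $\tilde\cK$ and vanishes on $(\alpha,\beta-2t_1)$. Hence it vanishes on
$(\alpha,\infty)$. Since $(\tilde A-A)\phi_1$ vanishes on $(\alpha,\beta-t_1)$,
so does $(\tilde A-A)\phi_2$. As $\phi_2$ was arbitrary, $k$ vanishes on
$(\alpha+t_1,\beta+t_1)$. We may thus replace $\beta$ by $\beta+t_1$ and repeat.
\end{proof}

\section{Landweber Iteration}\label{s:land}

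In this section $\delta=0$.

\subsection{Fr\'echet derivative}

For $F\in C_c^\infty(\R\times\R^3)$ we have
\[
U_cF(t)=\frac1{2\pi i}\int_{\re\tau=1}e^{\tau t}G(\tau)\hat F(\tau)\,d\tau .
\]
The derivative of $G(\tau)$ with respect to $\rho$, in a real direction
$\dot m\in L^\infty$, is $-\tau^2G(\tau)\dot mG(\tau)$. By \eqref{e:res}, the
derivative of order $n$ is $O(|\tau|^{n-1})$ on the line of integration, locally
uniformly in $\rho$. Since $\hat F$ decreases rapidly there, $U_cF$ depends
smoothly on $\rho$, with values in $L^2_{\rm loc}(\R;L^2)$. Its derivative is
\[
\dot UF=-U_c(\dot m\,\partial_t^2U_cF).
\]

\begin{prop}\label{p:lin}
Let $\dot m\in L^\infty$ be real and supported in $K$, and let $T\ge0$. If
$\dot UF=0$ on $(T,\infty)\times\cO_r$ for all $F\in\cF$, then $\dot m=0$.
\end{prop}

\begin{proof}
For $g\in C_c^\infty(\R\times\Sp)$, the derivative of $Sg$ is
$\dot Sg=-\frac1{2\pi}\partial_t(\dot UF_g)^\infty$. Let $g$ be supported in
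$\alpha\le t\le\beta$. Then $\Box\dot UF_g$ is supported in
$[\alpha,\infty)\times K$, so $\on(\dot Sg)\ge\alpha$. The proof of Lemma
\ref{l:data} applies without change to $\dot U$ in place of $U_{\tilde c}-U_c$.
It follows that
\begin{equation}\label{e:dotS}
\dot Sg\ \text{ is supported in }\ \alpha\le t\le\beta+T+C .
\end{equation}

Put $Qg=S^{-1}\dot Sg\in\cH$. For $\tau\in i\R$, the operator $S(\tau)$ is
unitary for every wavespeed, so $S(\tau)^{-1}\dot S(\tau)$ is skew-adjoint.
Therefore
\begin{equation}\label{e:skew}
\langle Qg,g'\rangle=-\langle g,Qg'\rangle,\qquad g,g'\in C_c^\infty(\R\times\Sp).
\end{equation}
Since $S^{-1}=RSR$, Lemma \ref{l:S}(1) and \eqref{e:dotS} show that $Qg$ is
supported in $t\le\beta+T+C$. By \eqref{e:skew}, it is then also supported in
$t\ge\alpha-T-C$. So Proposition \ref{p:onset} applies to $Qg$, and gives
$\on(Qg)=\on(\dot Sg)\ge\alpha$. Using \eqref{e:skew} once more, we find that
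$Qg$ is supported in $\alpha\le t\le\beta$.

Now fix $0<d<r_0/\|c\|_{L^\infty}$ and take $[\alpha,\beta]=[0,d]$. By
\eqref{e:dotS}, Proposition \ref{p:onset} applies to $R\dot Sg$. Since
$S(R\dot Sg)=RQg$, it shows that $\dot Sg$ is supported in $t\le d$.

Let $y\in\mathcal Y_d$ and $y_s=y(\cdot-s)$. For $s\ge0$, the supports of $y_s$
and $\dot Sg$ are disjoint. For $s\le0$, the supports of
$S^{-1}y_s=(Ry)(\cdot-s)$ and $S^{-1}\dot Sg=Qg$ are disjoint. Thus
$\langle\dot Sg,y_s\rangle=0$ for all $s$, and $\dot Sg=0$ by Lemma
\ref{l:deep}. Hence $\dot S(\tau)\equiv0$. The proof of Lemma \ref{l:full},
applied to the derivative of \eqref{e:Stau}, gives $\dot m=0$.
\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of part (4) of the Theorem]
A variation $\dot b$ of $b^\dagger$ corresponds to
\[
\dot m=-2\sum_j(b_j^\dagger)^{-3}\,\dot b_j\,\mathbf 1_{D_j}.
\]
The kernel of $D\Phi(b^\dagger)$ is a subspace of $\R^N$ which decreases as $M$
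and $T'$ increase. By Proposition \ref{p:lin}, the intersection of these kernels
is $\{0\}$. So we can fix finite $M$ and $T'$ for which
$H=D\Phi(b^\dagger)^*D\Phi(b^\dagger)$ is positive definite.

The right side of \eqref{e:land} is a smooth function of $b^n$. It fixes
$b^\dagger$, and its derivative there is $I-\mu H$. If $0<\mu<2/\|H\|$, then
$\|I-\mu H\|<1$. The conclusion holds for any $\gamma$ with
$\|I-\mu H\|<\gamma<1$.
\end{proof}

\section{Proof of Theorem and Discussion: Uniqueness}\label{s:proof}

\begin{proof}[Proof of part (1)]
Here $\delta=0$. Write $F^s=F(\cdot+s)$. Let $F\in\cF$, and let $\tilde F$ be as
in the hypothesis. By Lemma \ref{l:rad}(2), $a_F=\tilde a_{\tilde F}$ for large
$t$. By Lemma \ref{l:A}, for all large $s$,
\begin{equation}\label{e:tail}
Pa_{F^s}=P\tilde a_{\tilde F^s}\in\tilde\cK .
\end{equation}

We make this uniform in $F$. Fix a ball $B\Subset\cO_s$, and let $\mathcal X$ be
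the Fr\'echet space of smooth functions supported in
$[-\frac23,-\frac13]\times\overline B$. The closed subspaces
\[
\mathcal X_n=\{F\in\mathcal X:Pa_{F^s}\in\tilde\cK\text{ for all }s\ge n\}
\]
cover $\mathcal X$ by \eqref{e:tail}. By Baire's theorem,
$\mathcal X_n=\mathcal X$ for some $n$. A partition of unity in $t$ then shows
that $Pa_F\in\tilde\cK$ for all $F\in C_c^\infty((-\infty,-n-1)\times B)$.
Proposition \ref{p:dense}(2) gives $\cK\subset\tilde\cK$.

Since $\cK=\cH_+\ominus S\cH_+$ and $\tilde\cK=\cH_+\ominus\tilde S\cH_+$, the
operator $\Theta=S^{-1}\tilde S$ maps $\cH_+$ into itself. It is orthogonal and
commutes with translations. By the Paley--Wiener theorem, its multiplier
$\Theta(\tau)=S(-\tau)\tilde S(\tau)$ extends from the imaginary axis to a
holomorphic family of contractions in $\re\tau>0$. By \eqref{e:Stau}, this
multiplier is holomorphic near $0$, with $\Theta(\tau)=I+O(\tau^3)$.

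For a unit vector $\psi$, the function $1-\langle\Theta(\tau)\psi,\psi\rangle$
therefore has nonnegative real part in a half-disc centered at $0$, and it
vanishes to order at least $3$ at $0$. Such a function vanishes identically,
since the real part of a nonzero multiple of $\tau^j$ takes both signs on the
half-disc when $j\ge2$. Hence $\Theta=I$, and $\tilde c=c$ by Lemma
\ref{l:full}.
\end{proof}

\begin{proof}[Proof of parts (2) and (3)]
In case (2), Lemma \ref{l:data} gives $T_1\ge0$ such that
\begin{equation}\label{e:late}
\tilde A\phi=A\phi\qquad\text{whenever }\on(\phi)\ge T_1 .
\end{equation}
In case (3), take $T_0=3t_1+2C$, where $t_1$ is a common escape time and $C$ is
the constant of Lemma \ref{l:data}. Then \eqref{e:late} follows from Lemmas
\ref{l:data} and \ref{l:window}.

Let $y\in\mathcal Y_\delta$. Then $y\in\cH_+$ and $Ay=y$, so $y\in\cK$. By
Proposition \ref{p:dense}(1) and \eqref{e:late}, there are $\phi_n$ with
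$\on(\phi_n)\ge T_1$ and $\tilde A\phi_n=A\phi_n\to y$. Since
$\tilde A^3=\tilde A$ and $A^3=A$,
\[
\langle\tilde A(\tilde A\phi_n),\tilde A\phi_n\rangle
=\langle\tilde A\phi_n,\phi_n\rangle
=\langle A\phi_n,\phi_n\rangle
=\langle A(A\phi_n),A\phi_n\rangle .
\]
Letting $n\to\infty$, we obtain
\[
\langle\tilde Jy,y\rangle=\langle\tilde Ay,y\rangle=\langle Ay,y\rangle=\|y\|^2 .
\]
As $\tilde J$ is orthogonal, this forces $\tilde Jy=y=Jy$. Thus $\tilde S$ and
$S$ agree on $Ry$ and on all its translates. By \eqref{e:delta} and Lemma
\ref{l:deep}, these span a dense subspace of $\cH$ as $y$ varies. So
$\tilde S=S$, and $\tilde c=c$ by Lemma \ref{l:full}.
\end{proof}

\subsection*{Reconstruction}

Let $\delta=0$ and let $T$ be large. Take any sequence of sources whose span is
dense in $C_c^\infty((-\infty,-T)\times\cO_s)$. Apply the Gram--Schmidt process
to their codas $Pa_F$, and call the result $y_1,y_2,\dots$. This step does not
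use the sources themselves. By Proposition \ref{p:dense}(2), the $y_j$ form an
orthonormal basis of $\cH_+\ominus S\cH_+$.

After the Laplace transform, $\cH_+$ has reproducing kernel
$(\tau+\bar\tau')^{-1}I$, and $S\cH_+$ has reproducing kernel
$(\tau+\bar\tau')^{-1}S(\tau)S(\tau')^*$. Subtracting, we find that for
$\re\tau>0$, $\re\tau'>0$ and $\psi\in L^2(\Sp)$,
\begin{equation}\label{e:recon}
S(\tau)S(\tau')^*\psi
=\psi-(\tau+\bar\tau')\sum_{j}\big\langle\psi,\hat y_j(\tau')\big\rangle\,
\hat y_j(\tau).
\end{equation}
By \eqref{e:Stau}, $S(0)$ is the antipodal map. Letting $\tau'\to0$ therefore
gives $S(\tau)$, and the proof of Lemma \ref{l:full} then gives the Fourier
transform of $c^{-2}-1$.

\subsection*{What is not proved}

We give no stability estimate for parts (1)--(3), and no bound on how the
constants in part (4) depend on $T$. Also, exact agreement of the records after
a finite time is a stronger hypothesis than agreement of the resonances and the
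singular parts of the scattering matrix. We have not shown that the latter data
determine $c$.

\end{document}
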